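\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\gin}{i}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\p}[1]{\medskip\paragraph{{\bf #1}}}

\newtheorem{thm}{Theorem}
\newtheorem{main}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{qn}{Question}

\begin{document}

\title[Quasi-isometries of Dehn twist quotients]{Adjacency graphs and quasi-isometries of Dehn twist quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

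\begin{abstract}
We prove that the quotient of the extended mapping class group by suitable powers of all Dehn twists is quasi-isometrically rigid: each of its quasi-isometries is close to a left multiplication. This holds for every surface of genus at least three, and for all but finitely many surfaces of genus one and two. For these surfaces it answers a question of Behrstock--Hagen--Martin--Sisto, which Mangioni--Sisto had answered for punctured spheres.
\end{abstract}

\maketitle

\section{Introduction}

Write $S=S_{g,n}$ for the orientable surface of genus $g$ with $n$ punctures, $\xi=3g+n-3$ for its \emph{complexity}, and $\Mod(S)$ for its extended mapping class group. The $K$th powers of all Dehn twists generate a normal subgroup $\DT_K$. Our subject is the \emph{Dehn twist quotient}
\[ \Gamma_K=\Mod(S)/\DT_K. \]
Behrstock--Hagen--Martin--Sisto showed that $\Gamma_K$ is an infinite hierarchically hyperbolic group when $K$ is sufficiently divisible. They asked \cite[Question 3]{BHMS}:

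\begin{qn} For sufficiently divisible $K$, is $\Gamma_K$ quasi-isometrically rigid? \end{qn}

Mangioni--Sisto gave a positive answer for $S_{0,n}$ with $n\geq 7$, and asked for the extension to arbitrary genus \cite[Question 2]{MS}. We provide it. Call $S$ \emph{admissible} if $g\geq3$, or $g=2$ and $n\geq 3$, or $g=1$ and $n\geq4$.

\begin{main}\label{main}
Let $S$ be admissible. There is $K_0\geq 1$ with the following property. For each positive multiple $K$ of $K_0$ and each $\lambda$, there is $C$ so that every $(\lambda,\lambda)$-quasi-isometry of $\Gamma_K$ lies within distance $C$ of left multiplication by a unique element of $\Gamma_K$.
\end{main}

Together with the genus zero case, and the usual passage from quasi-isometries to quasi-actions (see \cite{BKMM} or \cite{MS}), this gives:

\begin{thm}\label{groups}
Suppose that $\xi\geq4$ and that $S$ is neither $S_{2,1}$ nor $S_{2,2}$. If $K$ is sufficiently divisible, then every finitely generated group quasi-isometric to $\Gamma_K$ has a homomorphism to $\Gamma_K$ with finite kernel and finite index image.
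\end{thm}

We do not settle the question for the finitely many surfaces excluded here.

\p{Caps and finite rigidity.} A \emph{cap} of $S$ is a subsurface which is either a one-holed torus (a \emph{handle}) or a disk with three punctures (a \emph{3-disk}). These are the two \emph{types} of cap. The \emph{cap graph} $\K$ has a vertex for each cap and an edge for each disjoint pair. A map from a set of caps to $\K$ is \emph{superinjective} if it is injective and preserves both disjointness and nondisjointness. The topological input to Main Theorem~\ref{main} is the following.

\begin{thm}\label{finite}
Let $S$ be admissible. Each finite set $F$ of caps lies in a finite set $F'$ of caps so that every type-preserving superinjective map $F'\to\K$ agrees on $F$ with an element of $\Mod(S)$.
\end{thm}

Statements of this kind originate with Aramayona--Leininger \cite{AL}. Huang--Tshishiku found a finite rigid set of separating curves in each closed surface of genus at least 3 \cite{HT}.

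\p{Adjacency graphs and lifting.} Our outline is the one proposed in \cite{BHMS} and carried out for spheres in \cite{MS}. A quasi-isometry permutes the top-dimensional orthants of $\Gamma_K$, and these are supported on families of disjoint subsurfaces. In positive genus the members of such a family have many topological types. To tell them apart we use the key idea of Behrstock--Margalit \cite{BM}, found independently by Shackleton \cite{Sh}: the \emph{adjacency graph} of a pants decomposition is determined by disjointness alone, and it detects topological types. We apply this to families of subsurfaces in Section~\ref{adjsec}.

Adjacency is certified by a single auxiliary subsurface, and so it can be recognized modulo $\DT_K$ as soon as finite configurations can be lifted. Lifts were constructed for polygons in \cite{DHS,BHMS}, and for certain finite rigid sets of spheres in \cite{MS}. In Section~\ref{liftsec} we lift every configuration of bounded size. Section~\ref{qisec} then deduces Main Theorem~\ref{main} from Theorem~\ref{finite}, which is proven in Section~\ref{finitesec}.

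\p{Conventions.} Curves, arcs and subsurfaces are essential and taken up to isotopy. Two of them \emph{meet} if they cannot be made disjoint. We write $T_c$ for the Dehn twist about $c$, and $\PMod(S)$ for the group of mapping classes preserving the orientation and each puncture. A \emph{domain} is a connected subsurface $U$ with $\xi(U)\geq1$, and $\C(U)$ is its curve graph. We often regard the boundary components of a domain as punctures. Two standard facts will be used repeatedly.
\begin{enumerate}
\item[(F1)] A domain which contains a cap is filled by finitely many caps of that type.
\item[(F2)] If $\xi\geq2$ and $S$ is not $S_{1,2}$ or $S_{2,0}$, then each nonempty $\PMod(S)$-invariant set of curves has a finite subset with trivial pointwise stabilizer in $\Mod(S)$. For $S_{1,2}$ this holds modulo the hyperelliptic involution.
\end{enumerate}

\section{Commensurators, curve graphs, and pants graphs}

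We record three further results. The first is a formal consequence of Main Theorem~\ref{main}.

\begin{thm}
For $S$ and $K$ as in Main Theorem~\ref{main}, the abstract commensurator of $\Gamma_K$ is $\Gamma_K$.
\end{thm}

Indeed, an isomorphism $\theta$ between finite index subgroups is a quasi-isometry, so it is close to left multiplication by some $\gamma$. For each $h$ in its domain, the left multiplications by $\theta(h)$ and by $\gamma h\gamma^{-1}$ are then a bounded distance apart, and hence equal.

The second answers \cite[Question 1]{MS}. It is proven in Section~\ref{liftsec}.

\begin{thm}\label{curves}
Suppose that $\xi\geq2$ and that $S$ is not $S_{1,2}$ or $S_{2,0}$. If $K$ is sufficiently divisible, then every injective simplicial self-map of $\C(S)/\DT_K$ is induced by a unique element of $\Gamma_K$.
\end{thm}

The third comes from replacing $\DT_K$ by the trivial group in our proof. It concerns the pants graph, which Brock showed to be equivariantly quasi-isometric to Teichm\"uller space with the Weil--Petersson metric \cite{Br}.

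\begin{thm}\label{pants}
If $S$ is admissible, then every quasi-isometry of its pants graph is a bounded distance from an element of $\Mod(S)$. The bound depends only on $S$ and the quasi-isometry constants.
\end{thm}

\p{Related results.} Theorem~\ref{pants} is due to Bowditch when $g+n\geq7$ \cite{Bo1,Bo2}. His method also applies when $g\geq3$ and $n\leq1$, by work of Brendle--Margalit and Kida on separating curves \cite{BrM,Ki}. The additional surfaces here are $S_{1,4}$, $S_{1,5}$, $S_{2,3}$, $S_{2,4}$, $S_{3,2}$, $S_{3,3}$ and $S_{4,2}$. Quasi-isometric rigidity of $\Mod(S)$ itself is due to Behrstock--Kleiner--Minsky--Mosher and Hamenst\"adt \cite{BKMM,Ha}, and Mangioni proved it for random quotients \cite{Ma}. The model for Theorem~\ref{curves} is Ivanov's theorem \cite{Iv2}.

\section{Lifting}\label{liftsec}

Put $N=\DT_K$ and $\Gamma=\Mod(S)/N$, and let $\pi$ denote passage to $N$-orbits. We say that $K$ is \emph{large} if it is a sufficiently large multiple of a fixed integer depending on $S$. Only finitely many such conditions are imposed in the proof of each theorem. We also allow $N=1$, in which case each statement below is trivial or has the same proof.

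For curves $x,y$ which meet a curve $s$, let $d_s(x,y)$ be their distance in the annular curve graph of $s$. We need the following result of Dahmani--Hagen--Sisto \cite[Corollary 3.6 and Proposition 5.1]{DHS}, which builds on \cite{Da}.

\begin{prop}\label{dhs}
Fix $\Theta>0$ and let $K$ be large. There is a function $\alpha$ from $N$ to a well-ordered set with the following property. For each curve $x$ and each $h\in N-\{1\}$, there are a curve $s$ and a power $\tau\in N$ of $T_s$ so that $\alpha(\tau h)<\alpha(h)$, and either $\gin(x,s)=0$ or $d_s(x,hx)>\Theta$.
\end{prop}

\p{Finite configurations.} The next proof uses the bending operation of \cite{DHS}. The point is that bending never undoes an identification which has already been made.

\begin{lem}\label{bend}
Fix a finite set $F$ of curves and domains and an integer $m$, and let $K$ be large. For any $f_1,\dots,f_m\in\Mod(S)$ there are $h_1,\dots,h_m\in N$, with $h_1=1$, so that $\pi$ is injective on $\bigcup h_if_iF$.
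\end{lem}

\begin{proof}
Enlarge $F$ to contain the boundary curves of its domains. Choose $M$ so that $d_s(x,y)\leq M$ for all curves $x,y\in F$ and all $s$ meeting both, and take $\Theta=mM$. Call the sets $f_iF$ \emph{pieces}, and call an equation $f_ix=f_jy$, where $x,y\in F$ are curves, a \emph{match}.

Suppose that $u=f_ix$ and $v=f_jy$ are distinct curves with $v=hu$ for some $h\in N$. We claim that the pieces can be moved by elements of $N$ so as to make $u=v$ and keep all existing matches. We induct on $\alpha(h)$. Apply Proposition~\ref{dhs} to $u$ and $h$ to get $s$ and $\tau$.

If $\gin(u,s)=0$, apply $\tau$ to every piece. Otherwise $d_s(u,v)>mM$. In this case join two pieces when they share a curve which meets $s$. By the triangle inequality, the $i$th and $j$th pieces lie in different components of the resulting graph. Apply $\tau$ to all pieces in the component of the $j$th. A curve shared by a moved piece and an unmoved piece is disjoint from $s$, so it is fixed by $\tau$.

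In both cases all matches survive, $u$ is unchanged, and $v$ becomes $\tau hu$. This proves the claim. After finitely many applications of it, $\pi$ is injective on the curves of the union. Moving all pieces by one element arranges $h_1=1$.

Finally, suppose that domains $U$ and $hU$ both occur in the union, with $h\in N$. Then $h$ fixes each curve of $\partial U$. Since $h$ acts trivially on $H_1(S;\Z/K)$ and $K\geq3$, it preserves each component of $S-\partial U$ \cite[Theorem 1.2]{Iv1}. Thus $hU=U$.
\end{proof}

Let $\Y$ be a $\Mod(S)$-invariant simplicial complex whose vertices are curves or domains, with finitely many orbits of simplices. Let $\Y/N$ be the complex whose simplices are the images of those of $\Y$.

\begin{lem}\label{lift}
Fix a finite set $F$ of vertices of $\Y$ and an integer $m$, and let $K$ be large.
\begin{enumerate}
\item[(a)] Each full subcomplex of $\Y/N$ spanned by $\pi(F)$ and at most $m$ other vertices is the isomorphic image of a full subcomplex of $\Y$ containing $F$.
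\item[(b)] An element of $\Gamma$ which fixes $\pi(F)$ pointwise has a representative which fixes $F$ pointwise.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $F^+\supset F$ be a finite set containing a simplex from each orbit. Apply Lemma~\ref{bend} to $F^+$ together with, for each simplex of the given subcomplex, a translate of $F^+$ containing a lift of that simplex. For (b), apply Lemma~\ref{bend} to $F$ and $fF$, where $f$ is any representative.
\end{proof}

\p{Automorphisms of the quotient.} For the rest of the paper $S$ is admissible, except in the proof of Theorem~\ref{curves}.

\begin{prop}\label{aut}
For large $K$, each type-preserving automorphism of $\K/N$ is induced by a unique element of $\Gamma$. If $g=1$, no automorphism of $\K/N$ interchanges the two types.
\end{prop}

\begin{proof}
By (F2) there is a finite set $F_0$ of caps which meets each orbit and has trivial pointwise stabilizer. By Lemma~\ref{lift}(b), the pointwise stabilizer of $\pi(F_0)$ in $\Gamma$ is trivial. Let $F=\bigcup tF_0$, where $t$ runs over a finite symmetric generating set of $\Mod(S)$ containing 1. Let $F'$ be given by Theorem~\ref{finite}.

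Let $\psi$ be a type-preserving automorphism and let $f\in\Mod(S)$. By Lemma~\ref{lift}(a), the map $\psi\pi f:F'\to\K/N$ lifts to a type-preserving superinjective map $F'\to\K$. Hence $\psi$ agrees on $\pi(fF)$ with some $\gamma_f\in\Gamma$. For each generator $t$, the elements $\gamma_f$ and $\gamma_{ft}$ agree on $\pi(ftF_0)$, so they are equal. Thus $\gamma_f$ is independent of $f$, and it induces $\psi$.

Now let $g=1$. For a cap $A$, let $\Gamma(A)$ be the normal closure in $\Gamma$ of the pointwise stabilizer of the link of $\pi(A)$. An automorphism interchanging the types would normalize $\Gamma$, by the first statement. It would conjugate $\Gamma(H)$ to $\Gamma(D)$, where $H$ is a handle and $D$ is a 3-disk.

The group $\Gamma(H)$ contains all nonseparating twists, so its index is at most $2\cdot n!$. On the other hand, apply (F1) and (F2) to the handles in $S-D$. By Lemma~\ref{lift}(b), an element fixing the link of $\pi(D)$ has a representative which acts by $\pm1$ on the first homology of the closed torus. So the index of $\Gamma(D)$ is at least $|\mathrm{SL}_2(\Z/K)|/2$, and is infinite if $N=1$. For large $K$ the two indices differ.
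\end{proof}

\begin{proof}[Proof of Theorem~\ref{curves}]
By \cite{AL}, each finite set of curves lies in a finite subgraph all of whose injective simplicial maps to $\C(S)$ are restrictions of mapping classes. Repeat the first two paragraphs of the last proof with this in place of Theorem~\ref{finite}.
\end{proof}

\section{Adjacency graphs}\label{adjsec}

Consider $k$ disjoint domains $U_i$, and cut the rest of $S$ into $r$ pairs of pants. Let $b$ be the first Betti number of the graph dual to this decomposition. The graph has $k+r-1+b$ edges, so counting the curves in a pants decomposition gives
\begin{equation}\label{count}
\xi+1-2k=r+b+\sum_i\bigl(\xi(U_i)-1\bigr).
\end{equation}
Thus $k\leq\nu=\lfloor(\xi+1)/2\rfloor$. Every surface of positive complexity attains this bound with $r=b=0$. A set of $\nu$ disjoint domains is a \emph{complete family}. For a complete family both sides of (\ref{count}) equal $\delta=\xi+1-2\nu$, which is 0 or 1.

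Let $\D$ be the complex whose simplices are the subsets of complete families. The complement of two disjoint caps has complexity $\xi-4$, so it contains $\nu-2$ disjoint domains. Hence $\K$ is a full subgraph of the 1-skeleton of $\D$. By (F1), distinct caps have distinct links in $\K$. Our goal is to recognize $\K$ inside $\D$.

\p{Adjacent and loose members.} Two members $U,V$ of a complete family $\U$ are \emph{adjacent} if they lie in one component of the complement of the other members. As in \cite{BM}, this defines the \emph{adjacency graph} of $\U$, and it can be read off from $\D$:

\begin{lem}\label{adj}
The members $U$ and $V$ are adjacent if and only if some vertex in the link of $\U-\{U,V\}$ is joined to neither of them.
\end{lem}

\begin{proof}
If they lie in one component, take the image of $U$ under a high power of a pseudo-Anosov map of that component. Otherwise, each vertex in the link lies in the component containing $U$ or in the one containing $V$. It is then joined to $V$ or to $U$, respectively.
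\end{proof}

Call $U\in\U$ \emph{loose} if it can be replaced in $\U$ by a domain $U'$ so that some vertex of $\D$ is joined to exactly one of $U$ and $U'$. A loose member must have complexity two, border a pair of pants, or be glued to itself, since otherwise it has no replacement other than itself.

\begin{lem}\label{recognize}
\mbox{}
\begin{enumerate}
\item[(a)] A vertex $U$ of $\D$ is a cap if and only if it is a leaf of some adjacency graph and, when $\delta=1$, it belongs to some complete family in which another member is loose.
\item[(b)] If $g\geq2$, a cap is a handle if and only if it belongs to a complete family with exactly $g-\delta$ caps.
\item[(c)] If $g=1$, call two caps \emph{opposite} if they are the only caps in a complete family and, when $\delta=1$, one of them is loose. Opposite caps have different types, and the graph of opposite pairs is connected.
\end{enumerate}
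\end{lem}

\begin{proof}
(a) Each cap belongs to a complete family with $r=b=0$, where it is a leaf. If $\delta=0$, then every adjacency graph is the dual tree of a decomposition into domains of complexity one, and its leaves are caps.

Let $\delta=1$, and let $U$ be a cap. Choose a cap $V$ disjoint from $U$, and a pair of pants $P$ bordering both. The rest of $S$ is empty or has odd complexity $\xi-5$. So $U$ and $V$ lie in a complete family which avoids $P$. In this family $V$ is loose, since it can be replaced by another cap in $V\cup P$.

Conversely, let $U$ be a leaf which is not a cap. If $U$ has one boundary component, then $\xi(U)=2$. If it has more, then either $r=1$ and $U$ borders a twice-punctured disk, or $b=1$ and $U$ has a nonseparating boundary curve. In each case $U$ accounts for the whole right side of (\ref{count}) in every complete family containing it. So no other member of such a family is loose.

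(b) The genus $g$ is the sum of $b$ and the genera of the members. By (\ref{count}), every complete family therefore has at least $g-\delta$ handles. It remains to find one with exactly $g-\delta$ caps. View $S$ as two handles joined by a row of $g+n-2$ pairs of pants, each carrying a puncture or a further handle. Merge these pairs of pants two at a time, and if $\delta=1$ merge the last one with the handle at the end.

(c) In a family as in the statement, $b=0$ and all members have complexity one. So exactly one member is a handle. Conversely, a handle $H$ and a disjoint 3-disk $D$ are opposite: cut the region between them into twice-punctured annuli, leaving a once-punctured annulus next to $H$ if $\delta=1$. The stabilizers of $H$ and $D$ generate $\Mod(S)$. Indeed, they contain a reflection, the twists in $H$, the half twists in $S-H$, and the pushes of one puncture around two generators of the torus. Connectivity follows.
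\end{proof}

\p{Passing to the quotient.} Adjacency and looseness each assert the existence of at most two vertices in a prescribed position relative to $\U$. There are finitely many orbits of complete families. So by Lemma~\ref{lift}(a), for large $K$ these conditions hold for $\pi(\U)$ in $\D/N$ exactly when they hold for $\U$ in $\D$. It follows that Lemma~\ref{recognize} is valid in $\D/N$.

Distinct caps of $\D/N$ also have distinct links. To see this, let $F$ be a finite set of caps filling the complement of a cap $A$. By Lemma~\ref{lift}(a), a cap joined to all of $\pi(F)$ has a lift disjoint from all of $F$, and this lift must be $A$.

A \emph{blow-up} of $\D/N$ is obtained by replacing each vertex with a nonempty set of vertices. A set of new vertices spans a simplex when it maps bijectively to a simplex. All of the conditions above read the same in a blow-up as in $\D/N$. Hence an automorphism of a blow-up induces an automorphism of $\K/N$ which preserves the types or, if $g=1$, possibly interchanges them. Proposition~\ref{aut} now gives:

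\begin{prop}\label{blowup}
Let $K$ be large. For each automorphism of a blow-up of $\D/N$, there is a unique $\gamma\in\Gamma$ so that, for every cap $A$ of $\D/N$, the vertices over $A$ are sent to the vertices over $\gamma A$.
\end{prop}

\section{Proof of Main Theorem~\ref{main}}\label{qisec}

Let $X$ be a Cayley graph of $\Gamma$, with $K$ large. If $N=1$, let $X$ instead be the pants graph, so that we prove Theorem~\ref{pants} at the same time.

\p{The hierarchy.} The space $X$ is hierarchically hyperbolic, and $\Gamma$ acts on it coboundedly, preserving the structure. This is \cite[Theorem 7.1]{BHMS} (see also \cite{MS}), and \cite[Theorem G]{BHS1} for the pants graph. The indices are the $N$-orbits of disjoint unions of domains. Two indices are nested, or orthogonal, when they have nested, or disjoint, representatives. The hyperbolic space attached to a domain $U$ is quasi-isometric to $\C(U)/\Stab_N(U)$, and the remaining ones are uniformly bounded.

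\begin{lem}\label{bushy}
For large $K$, each $\C(U)/\Stab_N(U)$ has infinite boundary.
\end{lem}

\begin{proof}
The argument is modeled on \cite{DHS}. It is enough to treat one $U$ in each $\Mod(S)$-orbit. Let $Y\subset\C(U)$ be an orbit of a convex cocompact free group of rank two. Then $Y$ is a quasi-isometrically embedded tree, and the annular distances between its points are bounded by some $M$ \cite{KL}. We show that $Y$ embeds isometrically in the quotient.

We claim that $d_U(x,hy)\geq d_U(x,y)$ whenever $x,y\in Y$, $h\in N$ and $hy\in\C(U)$. We prove this for all $N$-translates of $(U,Y)$ at once, by induction on $\alpha(h)$. Apply Proposition~\ref{dhs} to $y$ and $h\neq 1$, with $\Theta$ much larger than $M$. If $\gin(y,s)=0$, translating everything by $\tau$ replaces $h$ with $\tau h$. Otherwise $d_s(y,hy)>\Theta$, so $s$ misses $\partial U$ and lies in $U$. Either $x$ misses $s$, or $d_s(x,hy)>\Theta-M$. By the bounded geodesic image theorem \cite{MM}, a geodesic from $x$ to $hy$ in $\C(U)$ has a vertex which misses $s$. Applying $\tau$ beyond this vertex gives $d_U(x,\tau hy)\leq d_U(x,hy)$, and the claim follows.
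\end{proof}

Apply Lemma~\ref{lift}(a) to the disjointness graph of domains. It shows that any set of at most $\nu+1$ pairwise orthogonal orbits of domains has pairwise disjoint representatives. In the language of \cite{BHS}, then, $X$ is asymphoric of rank $\nu$, and its complete support sets are the maximal simplices of $\D/N$.

\p{Hinges.} A \emph{hinge} is a vertex of $\D/N$ together with a boundary point of its hyperbolic space. The hinges are the vertices of a blow-up $\HH$ of $\D/N$. Each simplex $\sigma$ of $\HH$ determines, up to finite Hausdorff distance, a \emph{standard orthant} $O(\sigma)$. This is a quasi-isometrically embedded copy of $[0,\infty)^{|\sigma|}$. Choosing two hinges over each vertex of a maximal simplex gives a \emph{standard flat}, which is made of $2^\nu$ standard orthants.

We use three results of Behrstock--Hagen--Sisto \cite[Theorem A and Section 4]{BHS}.
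\begin{enumerate}
\item[(Q1)] Each $\nu$-dimensional quasiflat is at finite Hausdorff distance from a finite union of $\nu$-dimensional standard orthants.
\item[(Q2)] The coarse intersection of $O(\sigma)$ and $O(\sigma')$ is a standard orthant, namely $O(\sigma\cap\sigma')$.
\item[(Q3)] In (Q1), the quasiflat lies in a neighborhood of the hull of the union, with radius depending only on $X$ and the quasi-isometry constants.
\end{enumerate}
Here the \emph{hull} of a set consists of the points whose projection to each hyperbolic space is uniformly close to the convex hull of the projection of that set.

The next lemma is a version of \cite[Theorem 5.7]{BHS} and its variant in \cite{MS}. We include the argument, since we need it for simplices of all dimensions.

\begin{lem}\label{hinge}
A quasi-isometry $f$ of $X$ induces an automorphism $f_\sharp$ of $\HH$ so that each $f(O(\sigma))$ is at finite Hausdorff distance from $O(f_\sharp\sigma)$.
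\end{lem}

\begin{proof}
By Lemma~\ref{bushy} and (Q2), each $O(\sigma)$ is the coarse intersection of two standard flats. By (Q1) and (Q2), $f(O(\sigma))$ is then at finite Hausdorff distance from a finite union of orthants $O(\sigma_j)$. If $\sigma$ is a vertex, this union is a quasi-ray, so it involves exactly one hinge. This defines $f_\sharp$ on vertices, and a quasi-inverse of $f$ gives its inverse.

For general $\sigma$, the ray of each vertex of $\sigma_j$ stays near $f(O(\sigma))$. Hence $\sigma_j\subset f_\sharp\sigma$. By volume growth, $O(\sigma)$ is not coarsely covered by finitely many orthants of lower dimension. So some $\sigma_j$ equals $f_\sharp\sigma$.
\end{proof}

\p{Conclusion.} Let $f$ be a $(\lambda,\lambda)$-quasi-isometry of $X$. By Lemma~\ref{hinge} and Proposition~\ref{blowup}, it acts on the caps of $\D/N$ as a unique element of $\Gamma$. No other element can be a bounded distance from $f$. After composing with its inverse, we may assume that $f$ fixes every cap.

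Fix $x_0\in X$. For each $\gamma\in\Gamma$, the map $\gamma^{-1}f\gamma$ is again a $(\lambda,\lambda)$-quasi-isometry fixing every cap. Since the action is cobounded, it suffices to bound $d(x_0,f(x_0))$ in terms of $\lambda$.

Fix caps $A_1,A_2$ of $\D/N$ whose boundaries are far apart in $\C(S)/N$. Then every index $V$ is transverse to, or properly contains, one of the $A_i$. For this $i$, any standard orthant with a hinge over $A_i$ projects, in the hyperbolic space of $V$, uniformly close to the relative projection $\rho^{A_i}_V$.

Fix standard flats $\Phi_1,\Phi_2$ whose supports contain $A_1,A_2$, respectively. By Lemma~\ref{hinge}, $f(\Phi_i)$ is at finite Hausdorff distance from a union of standard orthants, each having a hinge over $A_i$. By (Q3), the projection of $f(\Phi_i)$ lies near $\rho^{A_i}_V$, with a bound depending only on $\lambda$. The distance from $x_0$ to $\Phi_i$ is a fixed constant, so the same holds for the projections of $f(x_0)$ and of $x_0$.

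Thus $d_V(x_0,f(x_0))$ is bounded in terms of $\lambda$, uniformly in $V$. The uniqueness axiom for hierarchically hyperbolic spaces now bounds $d(x_0,f(x_0))$. This proves Main Theorem~\ref{main} and Theorem~\ref{pants}, given Theorem~\ref{finite}.

\section{Proof of Theorem~\ref{finite}}\label{finitesec}

Let $F_1\subset F_2\subset\cdots$ be finite sets exhausting $\K$, and let $\phi_k:F_k\to\K$ be type-preserving superinjective maps. It suffices to find $f_k\in\Mod(S)$ so that, for each cap $A$, we have $\phi_k(A)=f_k(A)$ for all large $k$.

We suppress $k$ and treat $\phi$ as if it were defined everywhere. Each assertion about finitely many objects is understood to hold for all large $k$. The signs and mapping classes that we construct may depend on $k$. When we check connectivity on the generators of a group, we are using Putman's method \cite{Pu}.

\p{Sides.} A \emph{side} is a domain $V$ with one boundary curve whose complement $V^c$ is also a domain.

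\begin{lem}\label{sides}
The map $\phi$ extends to an injective map on sides which preserves topological type, complements, inclusion, disjointness, and nondisjointness.
\end{lem}

\begin{proof}
Take a maximal collection of disjoint curves which bound sides, and let $\V$ be the set of all their sides. The curves cut $S$ into caps, once-punctured annuli, and unpunctured pairs of pants. There are $g$ handles among these pieces. For each $V\in\V$ choose a finite set of caps filling $V$, so that nested sides receive nested sets. By superinjectivity, the images of the caps chosen for $V$ fill a connected subsurface $V^*$.

The subsurfaces $V^*$ and $(V^c)^*$ are disjoint. Counting handles shows that their genera are at least those of $V$ and $V^c$. So equality holds, and each boundary curve of $V^*$ separates. Let $\phi(V)$ be the complement of the component of $S-V^*$ which contains $(V^c)^*$. This is a side with the same genus as $V$, and the assignment preserves inclusion and disjointness on $\V$. It also preserves strict inclusion: if $V'\subsetneq V$, then a cap chosen for $V$ meets one chosen for $(V')^c$.

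By induction, $\phi(V)$ has at least as many punctures as $V$. This is clear for caps. If $V$ is a smaller side together with a punctured annulus, use strict inclusion. If $V$ is two smaller sides together with a pair of pants, use disjointness. Since $\phi(V)$ and $\phi(V^c)$ are disjoint, they must be complementary and of the same types as $V$ and $V^c$.

Enlarging the chosen sets of caps can only enlarge $\phi(V)$, and it does not change the type. So $\phi(V)$ is independent of all choices. Any two nested or disjoint sides belong to some $\V$, and sides which meet contain caps which meet. Finally, if $V\neq V'$ have the same type, then $V$ meets $(V')^c$, and so $\phi(V)\neq\phi(V')$.
\end{proof}

\p{Windows.} Regard $S_{1,2}$ as a torus with two marked points. Each handle in it is the complement of a neighborhood of a unique arc joining the marked points. We call this arc its \emph{seam}. Two handles with distinct, disjoint seams contain a common curve, parallel to the union of the seams. In any surface, two distinct handles have at most one curve in common.

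If $g=1$, a \emph{window} is a side consisting of a handle and one puncture. If $g\geq3$, a \emph{window} is a two-holed torus with connected complement. Two handles are \emph{neighbors} if they have distinct, disjoint seams in some window.

\begin{prop}\label{windows}
Suppose that $g\neq2$.
\begin{enumerate}
\item[(a)] The images of the handles in a window lie in a common copy of $S_{1,2}$, and the images of neighbors have disjoint seams there.
\item[(b)] For each nonseparating curve $c$, the images of all handles containing $c$ have a common curve $\phi(c)$.
\item[(c)] Any two handles are joined by a sequence of neighbors.
\end{enumerate}
\end{prop}

Any two nonseparating curves are joined by a sequence in which consecutive curves meet once. So in (c) it is enough to join handles with a common curve. We begin with $g\geq3$, where we adapt the sharing pairs of Brendle--Margalit \cite{BrM}.

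We need a standard set of curves $\T$. It consists of a chain $y_1,\dots,y_{2g-1}$, curves $a_0,\dots,a_n$ which meet $y_1$ once, and, if $g\geq2$, a curve $z$ which meets $y_3$ once. There are no other intersections. Consecutive $a_i$ bound once-punctured annuli, and $a_0=a_n$ if $g=1$. For $g\geq3$, the curves $a_0,y_1,y_2,y_3,z$ lie in an unpunctured side of genus two. The twists about $\T$ generate $\PMod(S)$, and when $n=1$ the curve $a_1$ is not needed \cite{LP}, \cite[Section 4.4]{FM}. There is an orientation-reversing homeomorphism which fixes each curve of $\T$.

\begin{proof}[Proof of Proposition~\ref{windows} for $g\geq3$]
(a) Take the standard closed chain $c_1,\dots,c_8$ in $S_{3,0}$, and let $H_i$ be the handle filled by $c_i$ and $c_{i+1}$. Let $Z$ be the complement of $H_5$. Form $S$ by inserting the remaining genus and punctures at a point of $H_5$ outside the other $H_i$. Up to homeomorphism, any two neighbors are $H_1$ and $H_2$, in the window $W$ filled by $c_1,c_2,c_3$.

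The handle $H_6$ misses $W$ and meets both $Z$ and $Z^c$. So $\partial\phi(H_6)$ contains an arc of $\phi(Z)$ which misses the image of every handle in $W$. Cutting $\phi(Z)$ along this arc gives either two handles or a two-holed torus $W'$. The first is impossible, since $\phi(H_1)$ and $\phi(H_2)$ are distinct and meet.

The handle $H_7$ meets $H_1$ and misses $H_2$. So $\partial\phi(H_7)$ contains an arc of $W'$ missing $\phi(H_2)$. This arc is either the seam of $\phi(H_2)$, or a loop at one marked point enclosing that seam. In the same way $\partial\phi(H_4)$ contains the seam of $\phi(H_1)$ or a loop enclosing it. The two arcs are disjoint, because $H_4$ and $H_7$ are. If either arc were a loop, the two seams would coincide. So both arcs are seams.

(b) and (c). Let $R=S-c$, with new punctures $c^\pm$. The handles containing $c$ correspond to the arcs $u$ from $c^+$ to $c^-$; we write them as $H_u$. Two of them, $H_u$ and $H_v$, are neighbors exactly when $u\cup v$ is a simple nonseparating loop in $R$. In that case let $\kappa(u,v)$ be the common curve of their images, which exists by (a).

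The group $\PMod(R)$ acts transitively on such pairs $(u,v)$. Take the set $\T$ for $R$, and choose $u\cup v$ parallel to $y_1$. Then each $t\in\T$ meets $u\cup v$ at most once. By symmetry, it suffices to show that $\kappa(u,v')=\kappa(u,v)$ whenever $v'=T_t^{\pm1}v$ for a curve $t$ which misses $u$ and meets $v$ once.

In this situation $H_u$, $H_v$ and $H_{v'}$ are pairwise neighbors, which also gives (c). The handle $H_{v'}$ does not lie in the window of $H_u$ and $H_v$. By (F1), some handle $A$ misses $H_u$ and $H_v$ and meets $H_{v'}$. If $\kappa(u,v')$ and $\kappa(v,v')$ were distinct, they would fill $\phi(H_{v'})$, and then $\phi(A)$ would miss $\phi(H_{v'})$. So they are equal. This curve lies in both $\phi(H_u)$ and $\phi(H_v)$, so it is $\kappa(u,v)$.
\end{proof}

\p{Polygons in the punctured torus.} Let $g=1$, and regard the punctures as marked points. Call a disk \emph{large} if it contains all $n$ points, and \emph{small} if it contains all but one. The omitted point is its \emph{label}. These disks are the complements of the handles and of the windows. Under inclusion they form a bipartite graph $\mathcal B_n$. In our treatment of handles in genus one, we use only that $\phi$ is an injective simplicial map of $\mathcal B_n$ preserving both classes of vertices.

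Suppose that we forget a marked point $i$, and let $E$ be a disk with marked points in the resulting surface. The disks which contain $i$ and become $E$ correspond to the lifts of $E$ to the universal cover of that punctured surface, compatibly with inclusion. If $E$ is large, then the small disks with label $i$ which become $E$ correspond to the regions between these lifts. Together they form the tree dual to the lifts of $\partial E$; see \cite[Section 7]{KLS}. We note two properties of labels.
\begin{enumerate}
\item[(L1)] No cycle in $\mathcal B_n$ uses only one label. Indeed, such a cycle would lie in one of the trees just described.
\item[(L2)] Let distinct large disks contain a small disk $D$, and forget all points except $i$ and $j$. The large disks remain distinct if the label of $D$ is $i$ or $j$, since the window $S-D$ is then identified with the resulting $S_{1,2}$. Otherwise they become equal.
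\end{enumerate}

A \emph{polygon} is a closed path of length $2n$ in $\mathcal B_n$ which uses every label, and in which consecutive large disks are distinct. An essential simple loop through all the marked points is cut by them into $n$ arcs. Deleting one arc at a time and thickening gives the large disks of a polygon. We call such a polygon \emph{standard}. All of its handles contain the curve parallel to the loop, which we call its \emph{core}.

The case $n=3$ of the next lemma is due to Kida \cite{Ki}. The lemma plays the role that heptagons play in \cite{Bo1}.

\begin{lem}\label{polygon}
For $n\geq3$, every polygon is standard.
\end{lem}

\begin{proof}
Put $m=n-1$. Write the polygon as $B_0,D_1,B_1,\dots,D_m,B_m,D_n$, where $D_i$ has label $i$. Forget the point $n$, and denote images by bars. Then $\bar B_0=\bar B_m$, and we obtain lifts
\[ \wt B_0\supset \wt D_1\subset \wt B_1\supset\cdots\supset \wt D_m\subset \wt B_m. \]
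The lifts $\wt B_0$ and $\wt B_m$ are at distance 2 in the tree dual to $\partial\bar B_0$.

Add a vertex to the universal cover for each cusp. If a disk is a neighborhood of an arc through its marked points, then each lift of the disk is a neighborhood of a tree. We will find an essential simple loop $L$ through $1,\dots,m$, with arcs $e_0,\dots,e_{m-1}$, so that $\bar B_i$ is obtained by deleting $e_i$. We will also find a lift $\wt e$ of $e_0$ which touches every $\wt D_i$. This determines all of the lifts, and shows that the polygon is the standard one obtained by placing the point $n$ on $e_0$.

Suppose that $m=2$. Then $\bar B_0$ and $\bar B_1$ are neighborhoods of arcs $e_1$ and $e_0$, which are distinct by (L2). So $j=\gin(e_0,\partial\bar B_0)$ is at least 2. The cusps $\wt D_1$ and $\wt D_2$ are joined in $\wt B_1$ by a reduced path of $l\geq1$ lifts of $e_0$. Consecutive edges of this path differ by a parabolic element. They therefore leave the lift of $\bar B_0$ containing their common cusp through different boundary lines. Hence the path gives a geodesic of length $jl$ in the dual tree, and so $j=2$ and $l=1$. As $j=2$, the arcs $e_0$ and $e_1$ are disjoint. Their union is $L$, and the single edge is $\wt e$.

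Suppose that $m\geq3$. By (L2) the barred disks form a polygon, and induction provides $L$. The component of the preimage of $L$ which carries our lifts is a tree. Give it a height function lifting $L\cong\R/m\Z$, so that the point $i$ has height $i$ modulo $m$. We may normalize so that $\wt B_i$ is a component of the part with heights in $[i+1,i+m]$. Then $\wt D_i$ is a component of the part with heights in $[i+1,i+m-1]$.

The geodesic from $\wt D_1$ to $\wt D_m$ in this tree lies in $\wt B_1\cup\dots\cup\wt B_{m-1}$, so its heights lie in $[2,2m-1]$. Say that it crosses $l$ lifts of $e_0$. All of them have heights $[m,m+1]$. Between two consecutive ones, the geodesic runs in a lift of $\bar B_0$. Suppose that it entered and left this lift through the same boundary line. Then the two edges would differ by a nonzero power of the loop $\partial\bar B_0$. The geodesic between them would run the whole length of $L-e_0$, and so it would reach height $1$ or $2m$. This is impossible. We thus obtain a geodesic of length $2l$ in the dual tree, so $l=1$. Let $\wt e$ be this edge.

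Before $\wt e$ the heights lie in $[2,m]$, and after it they lie in $[m+1,2m-1]$. So $\wt e$ touches $\wt D_1$ and $\wt D_m$. Now let $1<i<m$. A vertex of $\wt D_i$ is joined to $\wt e$ inside $\wt B_1\cup\dots\cup\wt B_{i-1}$, where heights are at most $i+m-1$. It is also joined to $\wt e$ inside $\wt B_i\cup\dots\cup\wt B_{m-1}$, where heights are at least $i+1$. The geodesic from this vertex to $\wt e$ obeys both bounds, so it lies in $\wt D_i$.
\end{proof}

\begin{lem}\label{labels}
For $n\geq4$, the map $\phi$ takes standard polygons to standard polygons.
\end{lem}

\begin{proof}
By Lemma~\ref{polygon}, it is enough to show that $\phi$ induces a permutation of the labels.

By (L2), if some label occurs exactly once on a cycle, then every label occurs. Together with (L1), this leaves two possibilities for a cycle of length 8. Either it uses two labels twice each, or $n=4$ and it uses all four.

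Fix points $i\neq j$ and a disk $E$ containing the other points. Join $E$ to $i$ by two disjoint arcs which form an essential loop with $E$. This gives small disks $D,D'$ with label $j$. Join $E$ to $j$ by an arc missing these two, and twist it about the curve parallel to the loop which it crosses. In this way we get three small disks $E_1,E_2,E_3$ with label $i$. Each $E_r$ lies in a large disk with $D$ and in another with $D'$. These six large disks are distinct, as one sees by forgetting $i$ or $j$. So $D$ and $D'$ are joined by three paths of length 4, any two of which form a cycle.

Suppose that $\phi(D)$ and $\phi(D')$ had different labels. Then any two of the $\phi(E_r)$ would have different labels, forming either the same pair or, when $n=4$, the complementary pair. Three labels cannot behave this way. So $\phi(D)$ and $\phi(D')$ have the same label, and the label of $\phi(E_1)$ is different.

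The braid group of the points other than $j$, in the torus punctured at $j$, acts transitively on the small disks with label $j$. It is generated by half twists in $D$ and by pushes of $i$ along two simple nonseparating loops. The half twists fix $D$, and each push takes $D$ to a disk $D'$ as above. Hence all disks with label $j$ have images with one label. By the previous paragraph, the resulting map on labels is injective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{windows} for $g=1$]
Two handles are neighbors exactly when they are consecutive in a standard polygon. So (a) follows from Lemma~\ref{labels}.

Each handle containing $c$ belongs to a standard polygon with core $c$. The braid group of the annulus $S-c$ acts transitively on these polygons. It is generated by the rotation of one defining loop and the half twists along its arcs. The rotation preserves the polygon, and each half twist fixes $n-1$ of its handles. So any two of these polygons are joined by a sequence in which consecutive polygons share at least two handles. This gives (c). It also shows that the images of these polygons have the same core, which gives (b).
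\end{proof}

\p{Dehn twists.} We continue with $g\neq2$, and study the map on nonseparating curves given by Proposition~\ref{windows}(b).

\begin{lem}\label{twists}
Disjoint nonseparating curves in a window have disjoint images. There is a sign $\epsilon$ so that, whenever $\gin(a,b)=1$, we have $\gin(\phi(a),\phi(b))=1$ and
\[ \phi(T_a^{\pm1}b)=T_{\phi(a)}^{\pm\epsilon}\phi(b). \]
\end{lem}

\begin{proof}
For disjoint seams $s,s'$ in a copy of $S_{1,2}$, let $c(s,s')$ be the common curve of their handles. Three distinct, pairwise disjoint seams $s_1,s_2,s_3$ cut the torus into a hexagon. Exactly three other seams miss all of them, namely the long diagonals $t_1,t_2,t_3$. We number these so that $t_i$ is parallel to the sides $s_i$ in a regular hexagon.

The following facts can be read off from the hexagon. The curves $a=c(s_1,s_2)$ and $b=c(s_1,s_3)$ meet once. The two curves $T_a^{\pm1}b$ are $c(s_1,t_1)$ and $c(s_1,t_2)=c(s_1,t_3)$. The latter is distinct and disjoint from $c(s_2,s_3)$. Every pair of curves meeting once arises in this way, and so does every disjoint nonseparating pair in a window.

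By Proposition~\ref{windows}(a), $\phi$ takes the $s_i$ to three seams of the same kind, and it takes diagonals bijectively to diagonals. By Proposition~\ref{windows}(b), it respects the operation $c(\cdot,\cdot)$, and hence the pair $\{t_2,t_3\}$. This proves the lemma with a sign that may depend on $a$ and $b$.

In the Farey graph of a handle $H$, the two triangles on each edge go to the two triangles on the image edge. So the sign $\epsilon(H)$ depends only on $H$. Let $H,H'$ be neighbors with common curve $a$. They contain disjoint curves $b,b'$ which meet $a$ once. The images of $b,b'$ are disjoint, and so are the images of $T_ab,T_ab'$. The algebraic intersection number of the latter pair of images is $\pm(\epsilon(H)-\epsilon(H'))$, so the signs agree. Now apply Proposition~\ref{windows}(c).
\end{proof}

\begin{lem}\label{propagate}
If $\phi$ agrees with a mapping class on $\T$, then it agrees with a mapping class on all handles. When $n=1$ we may omit $a_1$ from $\T$.
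\end{lem}

\begin{proof}
We may assume that $\phi$ fixes each curve of $\T$. After composing with a reflection, we may also assume that $\epsilon=1$. Curves of $\T$ meet at most once. So if $f\in\PMod(S)$ and $\phi$ fixes $f\T$ pointwise, then Lemma~\ref{twists} shows that $\phi$ fixes $fT_t^{\pm1}\T$ pointwise for each $t\in\T$. It follows that $\phi$ fixes every nonseparating curve, and hence every handle.
\end{proof}

In any genus, once $\phi$ agrees with a mapping class on handles, it also agrees with it on 3-disks. This is because the complement of a 3-disk is filled by handles. So only handles need to be considered in the three cases below.

\p{Genus one.} We state this case in the form needed for the other two.

\begin{prop}\label{torus}
Let $g=1$ and $n\geq4$, and assume only that $\phi$ is an injective simplicial map of $\mathcal B_n$ preserving both classes of vertices. Then $\phi$ is induced by a mapping class.
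\end{prop}

\begin{proof}
The handles filled by $y_1$ and $a_i$ form a standard polygon with core $y_1$. By Lemma~\ref{labels}, we may assume that $\phi$ fixes each of them, and hence fixes $y_1$. By Lemma~\ref{twists}, we have $\phi(a_i)=T_{y_1}^{l_i}a_i$ for some integers $l_i$. The curves $\phi(a_i)$ and $\phi(a_{i+1})$ are disjoint, so the $l_i$ are all equal. Lemma~\ref{propagate} now applies. Each window is determined by its handles.
\end{proof}

Suppose that $g\geq 2$ and $g+n\geq5$. Let $\Sigma$ be the complement of $g-1$ disjoint handles, and let $\Sigma'$ be the complement of their images. Both are tori with $g+n-1\geq4$ punctures. The handles and windows of $\Sigma$ are cut off by curves which bound sides of $S$. By Lemma~\ref{sides} and Proposition~\ref{torus}, we obtain:
\begin{itemize}
\item[$(*)$] There is a homeomorphism $\Sigma\to\Sigma'$ which induces $\phi$ on the handles of $\Sigma$ and takes punctures of $S$ to punctures of $S$.
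\end{itemize}

\p{Genus at least three.} Two disjoint curves with nonseparating union lie in a window. So Lemma~\ref{twists} shows that $\phi$ preserves all intersection numbers in $\T$, except perhaps those among the $a_i$.

Let $\T_0=\T-\{a_1,\dots,a_n\}$. Its intersection pattern is a tree with one branch vertex, of valence three. This determines its regular neighborhood, which has genus $g$ and two boundary components. So the complements of $\T_0$ and of $\phi(\T_0)$ each consist of two disks, possibly punctured. One disk is bounded by arcs of $a_0,y_1,y_2,y_3,z$, or of their images. These curves lie in an unpunctured side of genus two, and by Lemma~\ref{sides} so do their images. In both cases, then, all punctures lie in the other disk. We may therefore assume that $\phi$ fixes $\T_0$ pointwise. If $n\leq1$, Lemma~\ref{propagate} finishes the proof.

If $n\geq2$, apply $(*)$ to $g-1$ handles which miss $y_1$ and all the $a_i$. It shows that the $\phi(a_i)$ are disjoint, and that they cut out a row of $n$ once-punctured annuli starting at $a_0$. The curve $y_1$ crosses this row once, and $y_2,\dots,y_{2g-1},z$ miss it. So a homeomorphism fixing the curves of $\T_0$ takes each $\phi(a_i)$ to $a_i$. Again Lemma~\ref{propagate} applies.

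\p{Genus two.} Here $n\geq3$. For each handle $A$, let $f_A:S-A\to S-\phi(A)$ be given by $(*)$. By (F1) and Lemma~\ref{sides}, it agrees with $\phi$ on the 3-disks and the genus one sides contained in $S-A$.

Let $A,A'$ be disjoint handles. The maps $f_A$ and $f_{A'}$ agree on all curves which separate $A$ from $A'$. By (F2), they are isotopic on $S-(A\cup A')\cong S_{0,n+2}$. So they glue to a mapping class $f_{A,A'}$ of $S$. It agrees with $\phi$ on every cap which misses $A$ or misses $A'$.

We claim that $f_{A,A'}$ does not depend on $A'$. First let $A'$ and $A''$ be neighbors in a window $W$ of $S-A$ whose puncture is a puncture of $S$. The class $f_{A,A'}^{-1}f_{A,A''}$ is trivial on $S-A$, and it fixes every handle in $W^c\cong S_{1,n}$. By (F2) it is a power of the twist about $\partial W$. Since it is trivial on $S-A$, this power is zero.

By Proposition~\ref{windows}(c), any two handles of $S-A$ are joined by a sequence of neighbors. A step through a window whose puncture is $A$ can be replaced by the other steps of a standard polygon containing it. This proves the claim.

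Thus $f_{A,A'}$ depends only on the component of the edge $\{A,A'\}$ in the disjointness graph of handles. The braid group of the $n$ punctures is generated by elements which fix $A$ or $A'$, so it preserves this component. It also acts transitively on 3-disks. Hence every 3-disk misses some handle in the component, and so $f_{A,A'}$ agrees with $\phi$ on all 3-disks. By (F2), the classes $f_{A,A'}$ all coincide. Their common value induces $\phi$, and Theorem~\ref{finite} is proven.

\p{Remarks.} Theorem~\ref{finite} fails for $S_{2,1}$ and $S_{2,2}$. For these surfaces, forgetting the punctures sends each component of $\K$ to a single separating curve of $S_{2,0}$. So $\K$ has infinitely many isomorphic components, and they can be permuted freely. When $\xi\leq3$, each cap is disjoint from at most one other. Any rigidity theorem for these remaining surfaces will need information beyond the cap graph.

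\end{document}
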